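\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Random functions in an arbitrary basis]{Random functions in an arbitrary basis: local universality and number of real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

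\begin{abstract}
Let $F=\sum_j\xi_j\varphi_j$, where the $\varphi_j$ are arbitrary real analytic functions and the $\xi_j$ are independent, with mean zero, unit variance and uniformly integrable squares. We prove that the real roots of $F$ behave as in the Gaussian case, locally and globally, as soon as no single term dominates the variance of $F$. No anti-concentration or growth hypothesis is needed. The error is measured against the total curvatures of the curve $(\varphi_j)$, through a quantity that is $O(n)$ for every family of polynomials of degree at most $n$.

As applications, we obtain universality of the number of real roots for random orthonormal polynomials throughout the Nevai class, singular measures included, for algebraic polynomials with a delocalized log-concave variance profile, and, in the mean, for polynomial systems in any delocalized basis.
\end{abstract}

\maketitle

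\section{Introduction}

A function is usually given by its coordinates in some basis, and one would like to know how many real roots it has when these coordinates are random. Let $\varphi=(\varphi_1,\dots,\varphi_m)$ consist of real analytic functions on an open interval $\Omega$, with no common root, and let
$$F(x)=\xi_1\varphi_1(x)+\dots+\xi_m\varphi_m(x).$$
We write $N(I)$ for the number of roots of $F$ in $I\subset\Omega$, with multiplicity, and we set $N(I)=0$ if $F\equiv0$. A tilde, as in $\tilde N$, indicates iid standard Gaussian coefficients.

For Gaussian coefficients, one formula gives the mean in every basis. Let $\gamma=\varphi/|\varphi|$, a curve on the unit sphere of $\R^m$.

\begin{theorem}[Kac \cite{Kac}, Edelman--Kostlan \cite{EK}]\label{t.ek}
$\E\tilde N(I)=\frac1\pi\int_I|\gamma'(x)|\,dx$.
\end{theorem}

For other coefficients, such as random signs, the asymptotic validity of this formula has been established one class of bases at a time.
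\begin{itemize}
\item Monomials were treated by Erd\H os--Offord \cite{EO} and Ibragimov--Maslova \cite{IM}.
\item Weyl and elliptic polynomials were treated by Tao--Vu \cite{TV}, and under finite variance by Flasche--Kabluchko \cite{FK}.
\item Coefficients of polynomial growth were treated in \cite{DNV1}, and trigonometric polynomials with general amplitudes in \cite{NV}.
\item Do, Nguyen and Vu \cite{DNV} treated the orthonormal polynomials $p_j$ of a weight on finitely many intervals, extending the Gaussian asymptotics $n/\sqrt3$ of Lubinsky--Pritsker--Xie \cite{LPX}. They assume that the weight, its reciprocal and the whole sequence $(p_j)$ are locally bounded. Exponential weights followed in \cite{DLNNP}.
\end{itemize}

The most general result of this kind that we know is the framework of Nguyen and Vu \cite{NV}. It assumes an a priori bound on the number of roots, upper bounds on $F$ and on derivatives of the basis, and delocalization in a complex neighborhood. It also assumes \emph{anti-concentration}: a lower bound for $|F|$ somewhere in each local disk, valid with very high probability. This last hypothesis is the difficult one. It was verified through the Remez inequality in \cite{DNV} and through inverse Littlewood--Offord theory in \cite{DLNNP}. Anti-concentration is also an ingredient in the recent work \cite{APP} on non-analytic signals.

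Among these hypotheses, only delocalization is needed for the central limit theorem at a point. It asks that
$$\lambda(x):=\max_j|\gamma_j(x)|=\frac{\max_j|\varphi_j(x)|}{\big(\sum_j\varphi_j(x)^2\big)^{1/2}}$$
be small. The purpose of this paper is to show that delocalization on the real line is also all that is needed for the real roots. The following assumption is in force throughout.

\medskip
\noindent{\bf Condition C.} The $\xi_j$ are independent real random variables with mean $0$ and variance $1$, and
$$L(t):=t+\sup_j\E\big[\xi_j^2\min(1,t|\xi_j|)\big]\longrightarrow0\qquad\text{as }t\downarrow0.$$

In asymptotic statements, the supremum runs over all the variables involved. Condition C holds for iid variables of mean $0$ and variance $1$. If the $(2+\ep)$ moments are uniformly bounded, with $0<\ep\le1$, it holds with $L(t)=O(t^\ep)$.

Let $d_W(X,Y)$ be the Wasserstein distance, the infimum of $\E|X-Y|$ over all couplings. For polynomials, our main result reads as follows.

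\begin{theorem}\label{t.poly}
Let $\varphi_1,\dots,\varphi_m$ be any real polynomials of degree at most $n$ with no common real root. Let $I$ be an interval of positive length on which $\lambda\le\delta$. Then
$$d_W\big(N(I),\tilde N(I)\big)\le Cn\,L(\delta)^{1/100},$$
where $C$ depends only on $L$. In particular,
$$\E N(I)=\frac1\pi\int_I|\gamma'(x)|\,dx+O\big(n\,L(\delta)^{1/100}\big).$$
\end{theorem}

The polynomials need not be orthogonal, or even linearly independent. In the setting of \cite{DNV} one has $\delta=O(n^{-1/2})$ in the bulk, and their comparison with error $O(n^{1-c})$ follows. Section \ref{s.local} gives the general theorems. They apply to all analytic bases and at the local scale, and they require $\lambda$ to be small only on average.

Our first application is to orthonormal polynomials. Let $\mu$ be a measure with infinite compact support in $\R$, and write the recurrence for its orthonormal polynomials as
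\begin{equation}\label{e.rec}
xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1}.
\end{equation}
A \emph{right limit} is a pointwise limit of the shifted sequences $(a_{i+j},b_{i+j})_{i\in\mathbb Z}$ along some sequence $j\to\infty$. Let $\mathcal E$ be the set of $x\in\R$ such that, for some right limit, the limiting recurrence has a nonzero solution $(u_i)$ with $\sum_{i\le0}u_i^2<\infty$.

\begin{theorem}\label{t.op}
Assume that $\inf_ja_j>0$, and that $\mathcal E$ is a null set for every weak limit point of the normalized zero counting measures of the $p_n$. Let $N_n$ count the roots of $\sum_{j=0}^n\xi_jp_j$. Then, uniformly over intervals $I\subset\R$,
$$\E\big|N_n(I)-\E\tilde N_n(I)\big|=o(n).$$
\end{theorem}

\begin{corollary}\label{c.op}
The conclusion of Theorem \ref{t.op} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The measure $\mu$ is in the Nevai class, that is, $a_j\to a>0$ and $b_j\to b$.
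\item[(b)] The essential support of $\mu$ is a finite union of intervals, on which $d\mu/dx>0$ almost everywhere.
\end{enumerate}
\end{corollary}

By (b) and \cite{LPX}, the weights of \cite{DNV} satisfy $N_n(\R)/n\to1/\sqrt3$ in $L^1$, with no bound on the $p_j$. The coefficients need not be identically distributed, as was anticipated in \cite{DNV}. Case (a) includes purely singular measures \cite{Simon}. There the constant $1/\sqrt3$ can be wrong (Remark \ref{r.one}), and yet the number of real roots is universal.

The second application concerns models with far fewer than $n$ real roots, where a relative error is needed.

\begin{theorem}\label{t.lc}
Let $c_0,\dots,c_n>0$, $n\ge1$, satisfy $c_j^2\ge c_{j-1}c_{j+1}$, and let $F=\sum_jc_j\xi_jx^j$. Let $\bar\lambda$ be the average of $\lambda$ over $\R$ with respect to $|\gamma'|\,dx$. Then
$$d_W\big(N(\R),\tilde N(\R)\big)\le C\,L(\bar\lambda)^{1/100}\,\E\tilde N(\R),$$
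where $C$ depends only on $L$. If $c_j^2/(c_{j-1}c_{j+1})\to1$ as $\min(j,n-j)\to\infty$, where $c_j$ may depend on $n$, then $\bar\lambda\to0$ and hence $\E N(\R)\sim\E\tilde N(\R)$.
\end{theorem}

This covers at once the Kac, Weyl and elliptic polynomials and the Schehr--Majumdar profiles $c_j=\exp(-j^\beta)$, $1\le\beta<2$ \cite{SM}. The third application is to several variables.

\begin{theorem}\label{t.sys}
Let $U$ be $\R^d$ or an open ball in $\R^d$. Let $\varphi_1,\dots,\varphi_m$ be real polynomials of degree at most $n$ in $d$ variables, with no common root in $U$ and with $\lambda\le\delta$ on $U$. Let $F_1,\dots,F_d$ be independent copies of $F$, and let $N^*$ be the number of nondegenerate solutions of $F_1=\dots=F_d=0$ in $U$. Then
$$|\E N^*-\E\tilde N^*|\le Cn^dL(\delta)^{1/100},$$
where $C$ depends only on $L$ and $d$.
\end{theorem}

The exponent $1/100$ has not been optimized. Our results concern real roots and their leading order. They say nothing about finer fluctuations, for which see \cite{AN} in the Weyl case.

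\section{Local universality in an arbitrary basis}\label{s.local}

A general basis has no degree, and its role is played by the curvatures of $\gamma$. Let $r$ be the dimension of the span of $\varphi(\Omega)$, and put
$$\Phi_0=1,\qquad\Phi_k=\varphi\wedge\varphi'\wedge\dots\wedge\varphi^{(k-1)}.$$
By analyticity, $\Phi_k\not\equiv0$ exactly when $k\le r$. For $1\le k\le r$ define
$$\kappa_k=\frac{|\Phi_{k-1}|\,|\Phi_{k+1}|}{|\Phi_k|^2},\qquad\sigma_k=\frac1\pi\kappa_k(x)\,dx+\sum_x\ord_x(\Phi_k)\,\delta_x,$$
where $\ord_x$ is the order of vanishing at $x$. Set $\sigma_k=0$ for $k>r$. The $\kappa_k$ are the coefficients of the Frenet equations. In particular $\kappa_1=|\gamma'|$ and $\sigma_1(I)=\E\tilde N(I)$. For $\theta\in[1/2,1)$, the \emph{curvature measure} is
$$\sigma=\sum_{k\ge1}\theta^k\sigma_k.$$
It is unchanged by analytic changes of the variable and by rotations of $\R^m$. For polynomials of degree at most $n$, Lemma \ref{l.wr} gives $\sigma(\R)=O(n)$.

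Our first general theorem has no hypothesis on the basis, not even delocalization.

\begin{theorem}[Moment bound]\label{t.mom}
For every $p\ge1$ there are $\theta\in[1/2,1)$ and $C$, depending only on $p$ and $L$, such that for every $\varphi$ and every interval or point $I\subset\Omega$,
$$\|N(I)\|_p\le C\,(1+\sigma(I)).$$
\end{theorem}

For an interval $I$ with $0<\sigma(I)<\infty$, put
$$\Lambda(I)=\frac1{\sigma(I)}\int_I\lambda\,d\sigma,\qquad\Gamma(I)=\frac1{\sigma(I)^2}\iint_{I\times I}|\ip{\gamma(x)}{\gamma(y)}|\,d\sigma(x)\,d\sigma(y).$$

\begin{theorem}[Universality]\label{t.univ}
Let $p\ge1$, and let $\theta$ be given by Theorem \ref{t.mom} for the exponent $\max(8,2p)$. Let $I_1,\dots,I_q$ be intervals with $0<\sigma(I_i)<\infty$, and let $\Lambda=\max_i\Lambda(I_i)$. There is a coupling of $\xi$ and $\tilde\xi$ such that
$$\E|N(I_i)-\tilde N(I_i)|^p\le C\,(1+\sigma(I_i))^p\,L(\Lambda)^{1/100},\qquad1\le i\le q,$$
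where $C$ depends only on $p$, $q$ and $L$. The same is true for the numbers of simple roots.
\end{theorem}

When $\sigma(I_i)=O(1)$, this is local universality: each joint moment of the counts agrees with its Gaussian value up to a positive power of $L(\Lambda)$. On long intervals we also have a law of large numbers.

\begin{theorem}[Law of large numbers]\label{t.lln}
Let $\theta$ be given by Theorem \ref{t.mom} for the exponent $8$. If $0<\sigma(I)<\infty$, then
$$\E|N(I)-\sigma_1(I)|\le C\,(1+\sigma(I))\,\big(L(\Lambda(I))+\Gamma(I)\big)^{1/100},$$
where $C$ depends only on $L$.
\end{theorem}

Conversely, local universality fails wherever one term stays large.

\begin{proposition}\label{p.nec}
For every $\ep>0$ there are $c,C>0$ with the following property. Suppose that $|\gamma_j|\ge\ep$ on an interval $I$ with $\sigma_1(I)<\infty$. Then there is a law for $\xi_j$, with mean $0$, variance $1$ and $|\xi_j|\le C$, such that when the other coefficients are Gaussian,
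$$|\E N(I)-\E\tilde N(I)|\ge c\,\E\tilde N(I).$$
\end{proposition}

\begin{remark}
One cannot replace $\sigma$ by $\sigma_1$ in these theorems. Take random signs, an even number $m$ of functions equal to $1$, and the extra function $\ep T_n$, where $T_n$ is the Chebyshev polynomial and $0<\ep<1$. On $I=[-1,1]$ we have $\lambda\le\delta:=m^{-1/2}$, and $\E\tilde N(I)\to0$ as $\ep\to0$. On the other hand, $\E N(I)=n\,\P(\xi_1+\dots+\xi_m=0)$ is of order $n\delta$. So the error in Theorem \ref{t.poly} has the right form, apart from the exponent.
\end{remark}

\section{Proof ideas and innovations}

The method of \cite{TV,NV,DNV} counts roots through $\log|F|$ in the complex plane, and it needs anti-concentration to control the singularity of the logarithm. We stay on the real line. As in \cite{EO,IM}, we compare $N$ with the number of sign changes along a mesh, and Lindeberg's replacement argument applies to the latter. The difficulty is to rule out rare events on which a single cell contains a great many roots.

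The new ingredient is an overcrowding estimate valid in every basis. Suppose that the first $k$ curvatures have small integrals over $J$ and that $F$ has $k$ roots in $J$. Rolle's theorem then forces $\xi$ to be almost orthogonal to a \emph{fixed} subspace of dimension about $k/2$, namely an osculating space of $\gamma$. This has probability $e^{-ck}$, whatever the subspace is. No arithmetic or analytic information about the basis enters.

The deterministic half of this argument descends from P\'olya's generalized Rolle theorem \cite{Polya}. It is close in spirit to the work of Novikov and Yakovenko \cite{NY}, who bound the intersections of a curve with any hyperplane by its integral curvatures. Randomness allows us to give the $k$th curvature the weight $\theta^k$, which makes the bound independent of the dimension. The probabilistic half uses the Brascamp--Lieb inequality in the manner of Rudelson and Vershynin \cite{RV}.

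\textbf{Organization.} Section \ref{s.tech} contains the basic estimates. Theorem \ref{t.mom} is proved in Section \ref{s.mom}, and Theorems \ref{t.univ} and \ref{t.lln} in Section \ref{s.univ}. Section \ref{s.poly} deduces Theorems \ref{t.poly} and \ref{t.sys} and proves Proposition \ref{p.nec}. Orthonormal polynomials are treated in Section \ref{s.op}, and log-concave profiles in Section \ref{s.lc}.

\textbf{Notations.} We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ for $A\ll B\ll A$. Constants may depend on $L,p,q,d$. They depend on the basis only in Section \ref{s.op}. We fix $t_0>0$ with $L(t_0)\le1/4$. Every estimate proved for $\xi$ holds for $\tilde\xi$ with the same constants.

\section{Several technical estimates}\label{s.tech}

\subsection{Small balls in a subspace}

\begin{lemma}\label{l.ball}
There is $\alpha\in(0,1/2)$, depending only on $t_0$, such that every orthogonal projection $\Pi$ of rank $k$ in $\R^m$ satisfies $\P(|\Pi\xi|\le1)\le2e^{-2\alpha k}$.
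\end{lemma}

\begin{proof}
For $|t|\le t_0$, Taylor's formula gives
$$|\E e^{it\xi_j}|\le1-t^2/2+t^2L(t_0)\le e^{-t^2/4}.$$
Write the nonzero columns of $\Pi$ as $\sqrt{c_j}\,u_j$, with $|u_j|=1$. Then $c_j\le1$, $\sum c_ju_ju_j^T=\Pi$ and $\sum c_j=k$. Let $f(z)=e^{-t_0^2z^2/4}$ for $|z|\le1$, and $f(z)=1$ otherwise. If $g$ is an independent standard Gaussian vector in the range of $\Pi$, then
$$\P(|\Pi\xi|\le1)\le2\,\E e^{-t_0^2|\Pi\xi|^2/2}=2\,\E e^{it_0\ip g\xi}\le2\,\E\prod_jf(\ip g{u_j})^{c_j}.$$
The geometric Brascamp--Lieb inequality \cite{Ball} states that $\int\prod_j f_j(\ip x{u_j})^{c_j}dx\le\prod_j(\int f_j)^{c_j}$ for $f_j\ge0$, the first integral being over the range of $\Pi$. Apply it with $f_j$ equal to $f$ times the standard Gaussian density. The last expectation is then at most $(\E f(Z))^k$, with $Z$ standard Gaussian, and $\E f(Z)<1$.
\end{proof}

\subsection{Overcrowding}

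Where $\Phi_k\ne0$, let $e_1=\gamma,e_2,\dots,e_k$ be obtained from $\varphi,\dots,\varphi^{(k-1)}$ by the Gram--Schmidt process. Let $V_k(x)$ be their span and $\Pi_k(x)$ the orthogonal projection onto it. We have $e_i'\in V_k$ for $i<k$. The vector
$$y=(1-\Pi_k)e_k'=\frac{|\Phi_{k-1}|}{|\Phi_k|}(1-\Pi_k)\varphi^{(k)}$$
has norm $\kappa_k$, and $\Pi_k'=ye_k^T+e_ky^T$. Hence, for every differentiable $u(x)\in V_k(x)$,
\begin{equation}\label{e.fr}
\|\Pi_k'\|=\kappa_k,\qquad|(1-\Pi_k)u'|=\kappa_k|\ip u{e_k}|.
\end{equation}

The next lemma is the central step of the paper.

\begin{lemma}\label{l.rolle}
Let $J$ be an interval of positive length, let $x_0\in J$, and let $k\le r$. Suppose that $\sigma_j(J)\le h$ for all $j\le k$, where $0<h\le1/16$. There is a random variable $Y\ge0$ with $\E Y^2\le1$ such that, on the event $N(J)\ge k$,
$$\sup_J|\ip\xi\gamma|\le(2\pi h)^kY,\qquad|\ip\xi{e_j(x_0)}|\le(2\pi h)^{k-j+1}Y\quad(1\le j\le k).$$
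If $k=r$, then $N(J)<k$ always.
\end{lemma}

\begin{proof}
Put $s=\pi h<1/5$. The atoms of $\sigma_j$ have integer mass, so $\Phi_j$ does not vanish on $J$ for $j\le k$. By \eqref{e.fr}, $\|\Pi_j(x)-\Pi_j(x_0)\|\le s$ on $J$. Thus $\Pi_j(x_0)$ maps $V_j(x)$ bijectively onto $V_j(x_0)$, with inverse of norm at most $(1-s)^{-1}$. Define the analytic vector function $w_j$ by
$$w_j(x)\in V_j(x),\qquad\Pi_j(x_0)w_j(x)=e_j(x_0).$$
Then $w_j(x_0)=e_j(x_0)$ and $1\le|w_j|\le(1-s)^{-1}$. Since $\Pi_j(x_0)w_j'=0$, we have $|\Pi_j(x)w_j'|\le s|w_j'|$. Together with \eqref{e.fr}, this gives $(1-s)|w_j'|\le\kappa_j|w_j|$. Therefore $|w_j'|\le2\kappa_j$, and
\begin{equation}\label{e.w}
\int_J|w_j'|\,dx\le2s.
\end{equation}

Let $j<k$. The vector $w_j'$ lies in $V_{j+1}(x)$, and its projection on $V_{j+1}(x_0)$ is orthogonal to $V_j(x_0)$. It follows that
$$w_j'=\beta_jw_{j+1}$$
for a scalar function $\beta_j$ with $|\beta_j|\le|w_j'|$. We claim that $\beta_j$ has no zero. The projection $\Pi_{j-1}(x_0)$ annihilates $w_j$ and is injective on $V_{j-1}(x)$, where $V_0=\{0\}$. So $w_j\notin V_{j-1}(x)$, that is, $\ip{w_j}{e_j}\ne0$. Also $\kappa_j>0$, because $\Phi_{j+1}\ne0$. By \eqref{e.fr}, $w_j'\ne0$, which proves the claim.

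Now let $f_j=\ip\xi{w_j}$, so that $f_j'=\beta_jf_{j+1}$ for $j<k$. The function $f_1$ is a nonvanishing multiple of $F$, and $|f_1|\ge|\ip\xi\gamma|$. If $N(J)\ge k$, then Rolle's theorem, with multiplicities, shows that $f_j$ has at least $k-j+1\ge1$ zeros in $J$. Put
$$Y=\frac1{2s}\int_J|\ip\xi{w_k'}|\,dx.$$
Minkowski's inequality and \eqref{e.w} give $\E Y^2\le1$. Integrating each $f_j'$ from a zero of $f_j$, we get $\sup_J|f_k|\le2sY$ and $\sup_J|f_j|\le2s\sup_J|f_{j+1}|$ for $j<k$. The stated inequalities follow.

If $k=r$, then $\kappa_k=0$, so $Y=0$. The event $N(J)\ge k$ would force $F\equiv0$, in which case $N(J)=0$ by convention.
\end{proof}

\begin{lemma}[Overcrowding]\label{l.over}
Let $J$ be an interval of positive length with $\sigma_j(J)\le1/16$ for all $j\le k$. Then $\P(N(J)\ge k)\le3e^{-\alpha k}$.
\end{lemma}

\begin{proof}
By the last assertion of Lemma \ref{l.rolle}, we may assume $k<r$. Let $l=\lceil k/2\rceil$ and $x_0\in J$. Since $2\pi/16<1/2$, on the event $N(J)\ge k$ we have
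$$|\Pi_l(x_0)\xi|^2\le Y^2\sum_{j\le l}4^{-(k-j+1)}\le2^{-k}Y^2.$$
So either $|\Pi_l(x_0)\xi|\le1$ or $Y^2>2^k$. Apply Lemma \ref{l.ball} and Markov's inequality.
\end{proof}

\subsection{Upper bound for the curvatures}

Let $g_1,\dots,g_k$ be independent standard Gaussian vectors in $\R^m$, with $k\le r$. The Wronskian of the functions $\ip{g_i}\varphi$ is
$$W_k=\det\big(\ip{g_i}{\varphi^{(l-1)}}\big)_{i,l\le k}=\ip{g_1\wedge\dots\wedge g_k}{\Phi_k}.$$
Almost surely $W_k\not\equiv0$. Let $Z_k(E)$ count its zeros in $E$ with multiplicity.

\begin{lemma}\label{l.wr}
For every Borel set $E\subset\Omega$, we have $\sigma_k(E)\le k\,\E Z_k(E)$. In particular, for polynomials of degree at most $n$, we have $\sigma_k(\R)\le k^2n$ and $\sigma(\R)\ll n$.
\end{lemma}

\begin{proof}
At a zero of $\Phi_k$, the function $W_k$ vanishes to at least the same order. This accounts for the atoms of $\sigma_k$.

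Away from these points, condition on $g_1,\dots,g_{k-1}$ and write $W_k=\ip{g_k}\psi$. The vector $\psi(x)$ lies in $V_k(x)$ and is orthogonal to $g_1,\dots,g_{k-1}$. For fixed $x$ it is almost surely nonzero, and $u=\psi/|\psi|$ is uniform on the unit sphere of $V_k(x)$, up to sign. By \eqref{e.fr},
$$\E|u'|\ge\kappa_k\,\E\ip u{e_k}^2=\kappa_k/k.$$
Now apply Theorem \ref{t.ek} to $\psi$ on the set where $\psi\ne0$, and use Fubini's theorem. In the polynomial case, $\deg W_k\le kn$.
\end{proof}

\subsection{Lindeberg replacement}

\begin{lemma}\label{l.lind}
Let $f:\R^m\to\R$ be bounded and smooth, with $|\partial_j^2f|\le A_j$ and $|\partial_j^3f|\le B_j$. For every $\Lambda>0$,
$$|\E f(\xi)-\E f(\tilde\xi)|\le3L(\Lambda)\sum_j(A_j+B_j/\Lambda).$$
Consequently, for $0<t\le1$,
\begin{equation}\label{e.one}
\P(|\ip\xi{\gamma(x)}|\le t)\ll t+t^{-3}L(\Lambda)\big(1+\lambda(x)/\Lambda\big).
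\end{equation}
\end{lemma}

\begin{proof}
Replace the variables one at a time. In the $j$th variable $y$, the remainder of the second order Taylor expansion at $0$ is at most
$$\min(A_jy^2,B_j|y|^3)\le(A_j+B_j/\Lambda)\,y^2\min(1,\Lambda|y|).$$
The first two moments match, and $\E|\tilde\xi_j|^3\le2$. This proves the first claim. For the second, apply it to a smooth cutoff of $\ip\xi{\gamma(x)}/t$, and use $\sum_j|\gamma_j|^3\le\lambda$.
\end{proof}

\section{Proof of the moment bound, Theorem \ref{t.mom}}\label{s.mom}

Choose an integer $B\ge4p/\alpha$ and set $\theta=2^{-1/B}$.

\subsection{Step 1: Points}

Fix $x$. Let $0=o_1<\dots<o_r$ be the orders $l$ for which $\varphi^{(l)}(x)$ is not in the span of the earlier derivatives. If $F\not\equiv0$, then $N(\{x\})=o_k$, where $k$ is the first index with $\ip\xi{\varphi^{(o_k)}(x)}\ne0$. By Lemma \ref{l.ball}, a given value of $k$ has probability at most $2e^{-2\alpha(k-1)}$.

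The $i$th derivative of $\Phi_k$ is a combination of wedges $\varphi^{(l_1)}\wedge\dots\wedge\varphi^{(l_k)}$ with $l_1<\dots<l_k\le k-1+i$. Such a wedge vanishes at $x$ unless $l_k\ge o_k$. Hence
$$o_k\le k-1+\ord_x\Phi_k\le k+\theta^{-k}\sigma(\{x\}).$$
Since $\theta^{-2p}\le e^\alpha$, summing over $k$ yields
\begin{equation}\label{e.pt}
\|N(\{x\})\|_{2p}\ll1+\sigma(\{x\}).
\end{equation}

\subsection{Step 2: Intervals}

Let $J$ be an open interval with $\sigma(J)\le1/32$, and call it generation $1$. Split each interval $J'$ of generation $l$ at a median $x_{J'}$ of $\sigma$, to obtain two open intervals of generation $l+1$. Generation $l$ consists of $2^{l-1}$ intervals, each with $\sigma(J')\le2^{-l}/16$. In particular $\sigma_j(J')\le1/16$ for all $j\le Bl$.

Call an interval $J'$ of generation $l$ \emph{crowded} if $N(J')\ge Bl$. By Lemma \ref{l.over}, this has probability at most $3\cdot2^{-4pl}$. By Lemma \ref{l.rolle}, it is impossible once $Bl\ge r$. Subdividing only the crowded intervals, we find
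$$N(J)\le B+\sum_{l\ge1}\ \sum_{J'\text{ of generation }l}\mathbf 1_{J'\text{ crowded}}\big(N(\{x_{J'}\})+2B(l+1)\big).$$
The inequalities of Minkowski and Cauchy--Schwarz, together with \eqref{e.pt}, give
$$\|N(J)\|_p\ll1+\sum_{l\ge1}2^l\cdot2^{-2l}\cdot l\ll1.$$
Finally, cutting at quantiles of $\sigma$ splits any interval $I$ of finite mass into $O(1+\sigma(I))$ points and open intervals of mass at most $1/32$. Summing the bounds proves the theorem. \qed

\section{Proof of universality, Theorems \ref{t.univ} and \ref{t.lln}}\label{s.univ}

The argument has three steps.
\begin{itemize}
\item Step 1: choose a mesh that is evenly spaced for $\sigma$.
\item Step 2: use Theorem \ref{t.mom} to replace roots by sign changes along the mesh.
\item Step 3: smooth the number of sign changes and compare it with the Gaussian case.
\end{itemize}

For Theorem \ref{t.univ}, put $\delta=L(\Lambda)$. For Theorem \ref{t.lln}, put $q=1$, $\Lambda=\Lambda(I)$ and $\delta=L(\Lambda)+\Gamma(I)$. Let
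$$\eta=\delta^{1/8},\qquad\rho=\delta^{1/6}=\eta^{4/3}.$$
If $\eta>1/64$, both theorems follow from Theorem \ref{t.mom}. We therefore assume $\eta\le1/64$.

\subsection{Step 1: The mesh}

Let $I$ be one of the intervals, and let $Q:(0,1)\to I$ be the quantile function of $\sigma|_I/\sigma(I)$. Put $M=\lceil2(1+\sigma(I))/\eta\rceil$ and $x_i=Q(u_i)$ for $1\le i\le M$, where $u_i\in(\frac{i-1}M,\frac iM)$. Choosing the $u_i$ independently and uniformly, and using Markov's inequality, we can fix them so that
\begin{equation}\label{e.mesh}
\frac1M\sum_i\lambda(x_i)\le3\Lambda,\qquad\frac1{M^2}\sum_{i,l}|\ip{\gamma(x_i)}{\gamma(x_l)}|\le3\Big(\Gamma(I)+\frac1M\Big).
\end{equation}
The mesh divides the rest of $I$ into cells $J_i=(x_i,x_{i+1})$, $1\le i<M$, and two end cells $J_0,J_M$. Some cells may be empty. Each cell has $\sigma(J_i)\le\eta$, and so $\sigma_1(J_i),\sigma_2(J_i)\le4\eta\le1/16$. A point $x$ that occurs $l\ge1$ times in the mesh satisfies
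\begin{equation}\label{e.atom}
\sigma(\{x\})\le(l+2)\,\sigma(I)/M\le l.
\end{equation}

Let $X_i=\ip\xi{\gamma(x_i)}$ and $\ep_i=\rho^3(1+\lambda(x_i)/\Lambda)$. By \eqref{e.one} and \eqref{e.mesh},
\begin{equation}\label{e.anti}
\P(|X_i|\le t)\ll t+\ep_i\quad(\rho\le t\le1),\qquad\sum_i\ep_i\ll M\rho.
\end{equation}

\subsection{Step 2: Reduction to sign changes}

Let $S=\#\{i<M:X_iX_{i+1}<0\}$. For $1\le i<M$, let $\mathcal B_i$ be the event that $N(J_i)\ge2$ or $X_iX_{i+1}=0$. For $i\in\{0,M\}$, let $\mathcal B_i$ be the event that $N(J_i)\ge1$.

A sign change across $J_i$ always produces a root in $J_i$. Outside $\mathcal B_i$, the cell contains one simple root if there is a sign change, and no root otherwise. So both $N(I)$ and the number of simple roots in $I$ differ from $S$ by at most
$$R=\sum_{i=0}^MN(J_i)\mathbf 1_{\mathcal B_i}+N(\{x_1,\dots,x_M\}).$$

For an inner cell, apply Lemma \ref{l.rolle} with $k=2$ and $h=4\eta$. This is allowed because $\sigma(I)>0$ implies $r\ge2$. By continuity, $N(J_i)\ge2$ implies $|X_i|\le(8\pi\eta)^2Y$. Hence
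$$\P(\mathcal B_i)\ll\rho+\ep_i+\ep_{i+1}+\eta^4/\rho^2\ll\rho+\ep_i+\ep_{i+1}.$$
For the end cells, the same lemma with $k=1$, and \eqref{e.anti} with $t=\sqrt\eta$, give
$$\P(\mathcal B_0)+\P(\mathcal B_M)\ll\sqrt\eta+\ep_1+\ep_M.$$

By Theorem \ref{t.mom} and H\"older's inequality, $\E[N(J_i)\mathbf 1_{\mathcal B_i}]\ll\P(\mathcal B_i)^{7/8}$. In the same way, using \eqref{e.atom}, the mesh points contribute $O(\sum_i\P(X_i=0)^{7/8})$ to $\E R$. By concavity and \eqref{e.anti},
\begin{equation}\label{e.R}
\E R\ll M\rho^{7/8}+\eta^{7/16}\ll(1+\sigma(I))\,\eta^{1/6}.
\end{equation}

\subsection{Step 3: Comparison with the Gaussian case}

Fix a smooth function $\chi:\R\to[-1,1]$ with $\chi(t)=\operatorname{sign}t$ for $|t|\ge1$. Define
$$T_I=\frac1{2M}\sum_{i<M}\big(1-\chi(X_i/\rho)\chi(X_{i+1}/\rho)\big).$$
Then $|S-MT_I|\le2\,\#\{i:|X_i|\le\rho\}$, and so
\begin{equation}\label{e.T}
\E|S-MT_I|\ll M\rho\ll(1+\sigma(I))\,\eta^{1/3}.
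\end{equation}

Let $T=(T_{I_1},\dots,T_{I_q})$, viewed as a function of $\xi$. Let $A_{l,j}$ be the sum, over the $q$ meshes, of the averages $\frac1M\sum_i|\gamma_j(x_i)|^l$. Then
$$|\partial_j^lT|\ll\rho^{-l}A_{l,j}\quad(1\le l\le3),\qquad\sum_jA_{2,j}=q,\qquad\sum_jA_{3,j}\le3q\Lambda.$$
Let $h:\R^q\to\R$ be $1$-Lipschitz, and let $h_\rho$ be its mollification at scale $\rho$. Then $|h-h_\rho|\ll\rho$, and the derivatives of $h_\rho$ of order $l=1,2,3$ are $O(\rho^{1-l})$. H\"older's inequality gives $A_{1,j}^l\ll A_{l,j}$ and $A_{1,j}A_{2,j}\ll A_{3,j}$. By the chain rule,
$$|\partial_j^lh_\rho(T)|\ll\rho^{-5}A_{l,j},\qquad l=2,3.$$
Lemma \ref{l.lind} now yields
$$|\E h(T)-\E h(\tilde T)|\ll\rho+\rho^{-5}L(\Lambda)\ll\rho.$$

By Kantorovich--Rubinstein duality, $T$ and $\tilde T$ can be coupled so that $\E|T-\tilde T|\ll\rho$. Using conditional laws, extend this to a coupling of $\xi$ and $\tilde\xi$. Combining it with \eqref{e.R} and \eqref{e.T}, we obtain, for each of the intervals,
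\begin{equation}\label{e.L1}
\E|N(I)-\tilde N(I)|\ll(1+\sigma(I))\,\delta^{1/48},
\end{equation}
and likewise for simple roots. For $\Delta=N(I)-\tilde N(I)$ we have $\E|\Delta|^p\le(\E|\Delta|)^{1/2}(\E|\Delta|^{2p-1})^{1/2}$. Theorem \ref{t.mom} bounds the second factor, and Theorem \ref{t.univ} follows.

For Theorem \ref{t.lln}, note that the length of $\gamma$ between $Q(u)$ and $Q(u')$ is at most $2\pi\sigma(I)|u-u'|$. When this is at most $1$, the corresponding inner product exceeds $1/2$. Thus $\Gamma(I)\gg(1+\sigma(I))^{-1}\ge1/M$. The gradient of $T_I$ is a combination of the vectors $\gamma(x_i)$ with coefficients $O(1/(M\rho))$. By the Gaussian Poincar\'e inequality and \eqref{e.mesh},
$$\operatorname{Var}\tilde T_I\ll\rho^{-2}\Gamma(I)\le\rho^4.$$
With \eqref{e.R} and \eqref{e.T}, this gives $\E|\tilde N(I)-\E\tilde N(I)|\ll(1+\sigma(I))\,\delta^{1/48}$. We conclude by \eqref{e.L1}. \qed

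\section{Proof of Theorems \ref{t.poly} and \ref{t.sys} and Proposition \ref{p.nec}}\label{s.poly}

From now on, $\theta$ is given by Theorem \ref{t.mom} for the exponent $8$.

\begin{proof}[Proof of Theorem \ref{t.poly}]
If $r=1$, both counts vanish. Otherwise $0<\sigma(I)\ll n$ by Lemma \ref{l.wr}, and $\Lambda(I)\le\delta$. Apply Theorem \ref{t.univ} with $p=q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sys}]
We replace the equations by Gaussian ones, one at a time. By symmetry, it suffices to replace $F_1$ when $F_2,\dots,F_d$ are arbitrary fixed polynomials of degree at most $n$. Let $X$ be the polynomial vector field defined by $Xf=\det(\nabla f,\nabla F_2,\dots,\nabla F_d)$, and let
$$\mathcal C=\{x\in U:F_2(x)=\dots=F_d(x)=0,\ X(x)\ne0\}.$$
This set is defined by $O(1)$ sign conditions on polynomials of degree $O(n)$, so it has $O(n^d)$ connected components $\mathcal C_i$ \cite{PR}. Each component is an orbit of $X$. We parametrize it by time, using one half-open period if it is closed. The nondegenerate solutions are exactly the simple roots of $F_1$ along these curves.

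Along $\mathcal C$, the Wronskian $W_k$ is the restriction of the polynomial $\det(X^{l-1}\ip{g_i}\varphi)_{i,l\le k}$, which has degree at most $dk^2n$. On a component where it does not vanish identically, a zero of order $l$ is an isolated solution of multiplicity $l$ of $W_k=F_2=\dots=F_d=0$. By B\'ezout's inequality, these orders add up to at most $dk^2n^d$. Lemma \ref{l.wr} gives $\sum_i\sigma_k(\mathcal C_i)\le dk^3n^d$, and hence
$$\sum_i(1+\sigma(\mathcal C_i))\ll n^d.$$
Components with $\sigma(\mathcal C_i)=0$ have $r=1$ and carry no simple roots. Apply Theorem \ref{t.univ} to each of the others and sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.nec}]
Let $h(y)$ be the mean of $N(I)$ when $\xi_j=y$ and the other coefficients are Gaussian. This is an even function. Let $\xi_j$ take each of the values $\pm R$ with probability $1/(2R^2)$, and the value $0$ otherwise. The mean of $N(I)$ is then
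$$E_R=(1-R^{-2})h(0)+R^{-2}h(R).$$
Put $s^2=1-\gamma_j^2$. When $\xi_j=R$, there are no roots where $s=0$. Elsewhere the Kac--Rice formula gives
$$h(R)\le\int_I\frac1s\,e^{-R^2\ep^2/(2s^2)}\Big(1+R+\frac Rs\Big)|\gamma'|\,dx.$$
So we can choose $R=R(\ep)\ge2$ with $h(R),h(2R)\le\sigma_1(I)/10$. If $h(0)=\infty$, there is nothing to prove. If $h(0)\le\sigma_1(I)/2$, then $E_R\le\frac35\sigma_1(I)$. In the remaining case $E_{2R}-E_R\ge\sigma_1(I)/(4R^2)$, and one of the two laws has the required property.
\end{proof}

\section{Proof of Theorem \ref{t.op} and Corollary \ref{c.op}}\label{s.op}

Here $\varphi=(p_0,\dots,p_n)$, and we write $\lambda_n$, $\sigma^{(n)}$ and $\sigma_k^{(n)}$ to show the dependence on $n$. Let $H$ be the convex hull of the support of $\mu$. It suffices to argue along a subsequence on which the normalized zero counting measures of $p_{n+1}$ converge, say to $\nu$.

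Let $\mathsf J_n$ be the Jacobi matrix of size $n+1$, whose spectrum lies in $H$, and let $\mathbf e$ be the last coordinate vector. The recurrence \eqref{e.rec} says that
\begin{equation}\label{e.res}
\varphi(z)/p_{n+1}(z)=a_{n+1}(z-\mathsf J_n)^{-1}\mathbf e.
\end{equation}
In particular $|p_{n+1}(z)|\gg|\Im z|$. The leading coefficient of $p_{n+1}$ is $p_0/(a_1\cdots a_{n+1})$, so $\int\log|z-t|\,d\nu(t)\ge\log\inf_ja_j$ for all nonreal $z$. Therefore $\nu$ has no atoms.

\subsection{Location of the curvature}

The proof of the next lemma is a classical argument on the distribution of zeros; compare \cite{BSS}.

\begin{lemma}\label{l.loc}
For every closed set $E\subset\R$, we have $\limsup_n\sigma^{(n)}(E)/n\ll\nu(E)$.
\end{lemma}

\begin{proof}
Fix $k$. The function $f_n=W_k/p_{n+1}^k$ is the Wronskian of the rational functions $\ip{g_i}\varphi/p_{n+1}$. By \eqref{e.res}, on the event $\max_i|g_i|\le n$ it is $O(n^k)$ on each compact subset of $\C\setminus H$.

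At infinity, $p_{n-l}/p_{n+1}\sim a_{n+1}\cdots a_{n-l+1}z^{-l-1}$. Hence $z^{k^2}f_n(z)$ tends to the determinant of a $k\times k$ standard Gaussian matrix, times a factor whose modulus is bounded above and below uniformly in $n$.

Fix $z_0\in H$ and put $v_n=\frac1n\log|(z-z_0)^{k^2}f_n(z)|$, a subharmonic function on $\widehat\C\setminus H$. On events of probability tending to $1$, we have $v_n\le o(1)$ locally uniformly and $v_n(\infty)\to0$. Take any sequence of outcomes in these events. Compactness of subharmonic functions and the maximum principle give $v_n\to0$ in $L^1_{\rm loc}(\widehat\C\setminus H)$.

It follows that $W_k$ has $o(n)$ zeros outside any neighborhood of $H$. Also, if $\psi\in C_c^\infty(\C)$ equals $\Re z^l$ near $H$, then
$$\sum_{W_k(\zeta)=0}\psi(\zeta)-k\sum_{p_{n+1}(\zeta)=0}\psi(\zeta)=\frac1{2\pi}\int_\C\log|f_n|\,\Delta\psi=o(n).$$
A measure on $H$ is determined by its moments. So the zero counting measure of $W_k$, divided by $n$, converges weakly to $k\nu$ in probability. Since $Z_k\le kn$, Lemma \ref{l.wr} gives $\limsup_n\sigma_k^{(n)}(E)/n\le k^2\nu(E)$. The bound $\sigma_k^{(n)}(\R)\le k^2n$ allows us to sum over $k$.
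\end{proof}

\subsection{Delocalization}

We use right limits as in the study of the Nevai condition by Breuer, Last and Simon \cite{BLS}.

\begin{lemma}\label{l.deloc}
We have $\int\lambda_n\,d\sigma^{(n)}=o(n)$ and $\iint|\ip{\gamma(x)}{\gamma(y)}|\,d\sigma^{(n)}(x)\,d\sigma^{(n)}(y)=o(n^2)$.
\end{lemma}

\begin{proof}
Fix $\ep>0$, and let $E_K$ be the closure of $\bigcup_{n\ge K}\{\lambda_n\ge\ep\}$. If $x\in\bigcap_KE_K$, there are $n_l\to\infty$, $x_l\to x$ and $j_l\le n_l$ with
$$\sum_{i\le n_l}p_i(x_l)^2\le\ep^{-2}p_{j_l}(x_l)^2.$$
If $j_l$ has a bounded subsequence, then $\sum_ip_i(x)^2<\infty$, so $x$ is one of the countably many atoms of $\mu$. Otherwise, along a subsequence, the ratios $p_{j_l+i}(x_l)/p_{j_l}(x_l)$ converge to a solution $(u_i)$ for a right limit. It has $u_0=1$ and $\sum_{i\le0}u_i^2\le\ep^{-2}$, so $x\in\mathcal E$.

Thus $\nu(E_K)\to0$ as $K\to\infty$. By Lemma \ref{l.loc}, $\sigma^{(n)}(\{\lambda_n\ge\ep\})=o(n)$, which proves the first claim.

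For $x,y$ in a bounded neighborhood of $H$, the Christoffel--Darboux formula and \eqref{e.rec} give
$$|x-y|\,|\ip{\gamma(x)}{\gamma(y)}|\ll\lambda_n(x).$$
So the pairs in this neighborhood with $|x-y|\ge\ep$ contribute $o(n^2)$. By Lemma \ref{l.loc}, the remaining pairs have measure at most
$$n^2\Big(C\sup_x\nu([x,x+4\ep])+o(1)\Big).$$
As $\nu$ has no atoms, letting $\ep\to0$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.op}]
Fix $\ep>0$. If $\sigma^{(n)}(I)\le\ep n$, then Theorem \ref{t.mom} bounds the error by $O(1+\ep n)$. For all other intervals, $\Lambda(I)$ and $\Gamma(I)$ tend to $0$ uniformly by Lemma \ref{l.deloc}, and Theorem \ref{t.lln} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.op}]
Let $\mathcal K$ be the essential support of $\mu$. In case (a), $\mathcal K=[b-2a,b+2a]$ and the only right limit is constant. In case (b), Remling's theorem \cite{Rem} says that every right limit belongs to the isospectral torus of $\mathcal K$. The off-diagonal coefficients are bounded below on this torus, so $\inf_j a_j>0$.

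In both cases the transfer matrices of a right limit are bounded at each interior point of $\mathcal K$; for the torus see \cite{CSZ}. Their determinants are bounded below, so no nonzero solution decays. Thus $\mathcal E\cap\mathcal K$ is finite. Every limit point $\nu$ is carried by $\mathcal K$ and has no atoms, so $\nu(\mathcal E)=0$.
\end{proof}

\begin{remark}\label{r.one}
There is a measure with $a_j=1/2$, $b_j\to0$ and $\limsup_n\E\tilde N_n(\R)/n=1$. To construct it, suppose that $b_0,\dots,b_{j_0}$ have been chosen, and let $\ep>0$. By Furstenberg's theorem \cite{Fur} and Fubini's theorem, there is a sequence $\beta_i\in\{\pm\ep\}$ whose $\ell$-step transfer matrices grow exponentially in $\ell$ for almost every $x\in[-1,1]$. Put $K=\ell^2$ and $n=K+\ell$. Set $b_j=0$ for $j_0<j<K$, and $b_{K+i-1}=\beta_i$ for $1\le i\le\ell$.

Let $x=\cos t$ with $t\in[\ep,\pi-\ep]$. For $j_0\le j\le K$ we have $p_j(x)=\Re(h(t)e^{ijt})$, with a fixed smooth $h$ that has no zero. So the terms $j\le K$ of $\tilde F$ contribute $O(K)$, uniformly in $t$, with probability $1-o(1)$. The other terms add up to
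$$A(x)p_K(x)+B(x)p_{K-1}(x)=\Re\big(h(t)D(t)e^{iKt}\big),\qquad D=A+Be^{-it}.$$
Here $A$ and $B$ are Gaussian polynomials of degree at most $\ell$, and $\operatorname{Var}A(x)+\operatorname{Var}B(x)$ grows exponentially in $\ell$ for almost every $x$. Hence, with probability $1-o(1)$, we have $|D|\ge K^2$ outside a set of measure $o(1)$. The set $\{|D|\ge K^2\}$ consists of $O(\ell)$ intervals, on which $\arg(hD)$ has total variation $O(\ell)$. So $\tilde F$ changes sign at least $(1-\ep)n$ times with probability $1-o(1)$. Take $\ell$ large, and repeat the construction with $\ep\to0$.
\end{remark}

\section{Proof of Theorem \ref{t.lc}}\label{s.lc}

The measures $\sigma_k$ and the function $\lambda$ are even, and $\sigma(\{0\})=0$. We may therefore work with $x=e^t>0$. Then $\varphi_j=c_je^{jt}$ and $\varphi'=A\varphi$, where $A=\operatorname{diag}(0,1,\dots,n)$. The weights $w_j=\gamma_j(t)^2$ form a log-concave probability distribution, extended by $0$ outside $\{0,\dots,n\}$. Its standard deviation is $v=\kappa_1$. The space $V_k$ consists of the vectors $(P(j)\gamma_j)_j$ with $\deg P<k$. In particular $\Phi_k$ has no zeros for $k\le n+1$.

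Let $j_0$ be a mode of $w$, and let $D$ be the least positive integer with $\max(w_{j_0-D},w_{j_0+D})\le w_{j_0}/2$. By log-concavity, the weights at least halve every $D$ steps away from $j_0$. On one side of $j_0$, there are $D$ consecutive weights that are at least $w_{j_0}/2$. It follows that
\begin{equation}\label{e.D}
\lambda^{-2}=w_{j_0}^{-1}\asymp D\asymp1+v.
\end{equation}

\begin{lemma}\label{l.mult}
For $u\in V_k$, we have $|(A-j_0)u|\ll k^2D\,|u|$.
\end{lemma}

\begin{proof}
Write $u_j=P(j)\gamma_j$ and put $h=2(k+2)D$. The $k$th difference of $P$ with step $h$ vanishes. So for $j\ge j_0+kh$,
$$|u_j|\le\sum_{l=1}^k\binom kl2^{-l(k+2)}|u_{j-lh}|,$$
and the coefficients on the right add up to at most $1/2$. Let $S$ be the $\ell^2$ norm of $((j-j_0)u_j)_{j\ge j_0}$. Then $S\le kh|u|+\frac12(S+kh|u|)$, so $S\le3kh|u|$. The indices $j<j_0$ are treated in the same way.
\end{proof}

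Let $\tau_k=\operatorname{tr}(\Pi_kA)$, so that $\tau_1$ is the mean of $w$. Since $e_k'-Ae_k\in V_k$, Lemma \ref{l.mult} and \eqref{e.D} give
\begin{equation}\label{e.k}
\kappa_k\ll k^2(1+v),\qquad\tau_k=kj_0+O(k^3D)=k\tau_1+O(k^3(1+v)).
\end{equation}
Next, $(v^2)'=2\sum_j(j-\tau_1)^3w_j$. By Cauchy--Schwarz and Lemma \ref{l.mult} with $u=(A-\tau_1)\gamma$, this is $O(v^2(1+v))$. Thus
\begin{equation}\label{e.v}
|(\log(1+v))'|\ll v.
\end{equation}

We need another bound for $\sigma_k$ where $v$ is small. Let $k\le n$; the measures $\sigma_k$ with $k>n$ vanish. Each coordinate of $\Phi_k$ is a constant times $e^{st}$, with $s$ an integer. The squared coordinates of $\Phi_k/|\Phi_k|$ therefore define a law for $s$. Its mean is $(\log|\Phi_k|)'=\tau_k$, its variance is $|(\Phi_k/|\Phi_k|)'|^2=\kappa_k^2$, and $\tau_k'=2\kappa_k^2$. An integer-valued variable whose mean has fractional part $y$ has variance at least $y(1-y)$. Hence, for every interval $J$,
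\begin{equation}\label{e.osc}
\sigma_k(J)=\frac1\pi\int_J\frac{d\tau_k}{2\kappa_k}\le1+\osc_J\tau_k.
\end{equation}

As $t$ runs over $\R$, the curve $\gamma$ joins two orthogonal vectors, so its length is at least $\pi/2$. By \eqref{e.v}, we can cut the line into intervals $J$ with $\sigma_1(J)\asymp1$, on each of which $1+v$ varies by a factor of at most $2$. There are two cases.
\begin{itemize}
\item If $v\ge1$ throughout $J$, then \eqref{e.k} gives $\sigma_k(J)\ll k^2$.
\item Otherwise $v\le3$ on $J$, and so $\osc_J\tau_1=2\int_Jv^2\ll1$. Then \eqref{e.k} and \eqref{e.osc} give $\sigma_k(J)\ll k^3$.
\end{itemize}
In both cases $\sigma(J)\asymp\sigma_1(J)$. By \eqref{e.D}, $\lambda$ varies on $J$ by a bounded factor. Summing over $J$, we get $\sigma(\R)\asymp\E\tilde N(\R)\ge1$ and $\Lambda(\R)\ll\bar\lambda$. Since $L(Ct)\le CL(t)$ for $C\ge1$, the first assertion follows from Theorem \ref{t.univ}.

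For the second assertion, fix $D_0$. The ratios $w_{j+1}/w_j$ cross the value $1$ at $j_0$. By hypothesis, consecutive ratios differ by a factor close to $1$ when $j$ is far from $0$ and $n$. So $D\le D_0$ forces $j_0$, and hence $\tau_1$, to lie within a bounded distance of $0$ or $n$. As $\tau_1$ is increasing, \eqref{e.osc} shows that the set $\{D\le D_0\}$ has $\sigma_1$-mass bounded independently of $n$.

It also follows that, at the point where $\tau_1=n/2$, we have $v\to\infty$ as $n\to\infty$. Since $v\to0$ as $t\to-\infty$, \eqref{e.v} gives $\sigma_1(\R)\to\infty$. By \eqref{e.D}, $\limsup_n\bar\lambda\ll D_0^{-1/2}$, and $D_0$ is arbitrary. \qed

\end{document}
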